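\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}
\newcommand{\D}{\mathcal{D}}

\title{A Dichotomy Between Convergence and Chaos for Rational Difference Equations with Positive Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite nonempty set $\D$ of positive integers, consider
\[
x_n=\frac{\alpha+\sum_{j\in\D}\beta_j\,x_{n-j}}{A+\sum_{j\in\D}B_j\,x_{n-j}}
\]
with positive coefficients and positive initial conditions. By a theorem of Basu and Merino, if $\D=\{d\}$ or $\D=\{d,2d\}$, then every solution converges to a periodic solution. We prove that these are the only sets of delays with this property. For every other $\D$ there is a nonempty open set of positive coefficients for which the equation is chaotic: an iterate of its map, restricted to a compact invariant set, has the full shift on two symbols as a factor. We also prove that in every order greater than two, the general equation has a strange attractor for a set of $\alpha$ of positive Lebesgue measure, whenever the other coefficients lie in a suitable open set. No computer calculations are used.
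\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
\label{sec:intro}

The monographs of Kulenovi\'c and Ladas \cite{KL} and of Camouzis and Ladas \cite{CL} are devoted to the global behavior of the difference equation
\begin{equation}
\label{eq:main}
x_n=\frac{\alpha+\sum_{j\in\D}\beta_j\,x_{n-j}}{A+\sum_{j\in\D}B_j\,x_{n-j}}
\end{equation}
in orders two and three. Here $\D$ is a finite nonempty set of positive integers, the {\it delays}, the coefficients are nonnegative, and the solutions are positive. The order of the equation is $D=\max\D$, and its {\it map} is the self-map
$(x_{n-D},\dots,x_{n-1})\mapsto(x_{n-D+1},\dots,x_n)$ of $(0,\infty)^D$.

In order two with positive coefficients, the question of convergence was settled by Basu and Merino \cite{BM}, who built on \cite{M} to prove a conjecture of Ladas and his collaborators: every solution tends to the equilibrium or to a solution of period two. In higher order there are convergence theorems, trichotomies and conjectures for special cases or restricted coefficients; see for example \cite{ACK}, \cite{CL}, \cite{P}, \cite{SZ}. For many third order cases, solutions that approach no periodic solution are conjectured in \cite{CL} to exist. Chaos has been observed numerically for the second order equation with complex coefficients \cite{H}, and it has been established for a planar rational system in \cite{LS}. We know of no earlier proof of chaos for Eq.(\ref{eq:main}) with positive coefficients in order three, or with two delays in any order. This leaves the following question.
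\medskip

\noindent{\bf Question.} {\it For which sets of delays does the theorem of Basu and Merino hold, and how complicated can the solutions be when it fails?}
\medskip

We answer the first part completely, and show that whenever the theorem fails, it fails through chaos in the following sense.

\begin{definition}
\label{def:chaos}
Eq.(\ref{eq:main}) is {\em chaotic} if there are an integer $p\geq1$, numbers $a<b$ and a compact interval in $(0,\infty)$ with the following property. For every $\omega\in\{0,1\}^{\mathbb Z}$ there is a solution $\{x_n\}_{n\in\mathbb Z}$ in that interval such that
\[
x_{jp}\leq a\ \text{ if }\omega_j=0,\qquad x_{jp}\geq b\ \text{ if }\omega_j=1,
\]
and this solution is periodic if $\omega$ is periodic.
\end{definition}

A chaotic equation has periodic solutions of arbitrarily large prime period, and uncountably many solutions that converge to no periodic solution. Moreover, consider the initial conditions whose solutions stay in the interval and satisfy $x_{jp}\notin(a,b)$ for $j\geq0$. They form a compact set on which the $p$-th iterate of the map has the full shift as a factor. Thus the topological entropy is positive.

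\begin{theorem}
\label{th:dichotomy}
Let $\D$ be a finite nonempty set of positive integers.
\begin{itemize}
\item[\rm (A)] If $\D=\{d\}$ or $\D=\{d,2d\}$ for some $d$, then for all positive coefficients, every solution to Eq.(\ref{eq:main}) converges to a solution whose period divides $2d$.
\item[\rm (B)] For every other $\D$, there is a nonempty open set of positive coefficients for which Eq.(\ref{eq:main}) is chaotic.
\end{itemize}
\end{theorem}

Part (A) is a restatement of known results, and part (B) is new. The chaotic set in (B) need not attract. Our second theorem provides attractors, in the sense recalled in Section \ref{sec:literature}.

\begin{theorem}
\label{th:attractor}
Suppose that $\D$ contains $\{1,3\}$ or $\{2,3\}$. There is a nonempty open set of positive values of $A$, $\beta_j$, $B_j$ $(j\in\D)$, for each of which Eq.(\ref{eq:main}) has a strange attractor for a set of $\alpha>0$ of positive Lebesgue measure. In particular, this holds for $\D=\{1,\dots,D\}$ for every $D\geq3$.
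\end{theorem}

Both theorems come from an equation with only two delays,
\begin{equation}
\label{eq:two}
x_n=\frac{R\,(R^{-L}+x_{n-dk})}{1+x_{n-dl}}\,.
\end{equation}

\begin{theorem}
\label{th:two}
Let $1\leq l<k$ be relatively prime, with $k\geq3$, and let $d\geq1$. There are $R>1$ and $L>0$ such that Eq.(\ref{eq:two}) is chaotic, and so is every equation (\ref{eq:main}) of order $dk$ whose nonnegative coefficients are sufficiently close to those of Eq.(\ref{eq:two}).
\end{theorem}

The right-hand side of Eq.(\ref{eq:two}) is monotone in each of its two arguments. By contrast, scalar differential equations with one monotone delayed feedback obey a Poincar\'e--Bendixson theorem \cite{MS}.

Let $d=1$. With the change of variables $x_n=R^{u_n}$, Eq.(\ref{eq:two}) becomes in the limit $R\to\infty$
\begin{equation}
\label{eq:max}
u_n=1+\max\{-L,\,u_{n-k}\}-u_{n-l}^+\,,\qquad u^+:=\max\{u,0\}.
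\end{equation}
This limiting procedure is known as ultradiscretization \cite{TTMS}. We find solutions to Eq.(\ref{eq:max}) that consist of a train of tall pulses. The phases of the pulses obey an explicit recurrence with a slope that can be made as large as we please. Chaotic sequences of phases are then obtained by a fixed point argument in a space of sequences, in the spirit of the anti-integrable limit of Aubry and Abramovici \cite{AA}.

The coefficients that we obtain have very different orders of magnitude, and we make no attempt to optimize them. We do not decide which other sets of delays admit strange attractors. Nor do our results bear on the conjectures in \cite{CL} that local stability implies global stability in certain special cases.

Section \ref{sec:literature} records the known theorems that we use. The recurrence for the phases is derived in Section \ref{sec:return} and solved in Section \ref{sec:phase}. Theorems \ref{th:dichotomy} and \ref{th:two} are proved in Section \ref{sec:proof1}, and Theorem \ref{th:attractor} in Section \ref{sec:proof2}.

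\section{Results from the literature}
\label{sec:literature}

Besides Brouwer's fixed point theorem, two results are needed. The first is used only in part (A) of Theorem \ref{th:dichotomy}.

\begin{theorem}[\cite{BM}]
\label{th:BM}
If $\D=\{1,2\}$ and all six coefficients are positive, then each positive solution to Eq.(\ref{eq:main}) tends either to the equilibrium or to a solution of prime period two.
\end{theorem}

Following \cite{MV}, \cite{V}, a {\it strange attractor} of a smooth map $F$ is a compact invariant set $\Lambda$ with two properties. The set of points whose orbits approach $\Lambda$ has nonempty interior, and some $X\in\Lambda$ has a dense orbit in $\Lambda$ along which $\|DF^n(X)\|$ grows exponentially. We say that a difference equation has a strange attractor if an iterate of its map has one.

The second result is Viana's theorem on quadratic-like families, which extends the work of Benedicks and Carleson \cite{BC} and of Mora and Viana \cite{MV}. It is used only in Theorem \ref{th:attractor}.

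\begin{theorem}[\cite{V}]
\label{th:V}
For $D\geq2$ there are an integer $\rho\geq3$ and $\varepsilon>0$ with the following property. Let $F_\lambda$, $1\leq\lambda\leq3$, be a smooth family of embeddings of $[-3,3]^D$ in $\mathbb R^D$. Suppose that, as a function of $(\lambda,\xi,Z)\in[1,3]\times[-3,3]\times[-3,3]^{D-1}$, it is within $\varepsilon$ in the $C^\rho$ norm of
\begin{equation}
\label{eq:quadratic}
(\xi,Z)\mapsto(1-\lambda\,\xi^2,\,0).
\end{equation}
Then $F_\lambda$ has a strange attractor for a set of $\lambda$ of positive Lebesgue measure.
\end{theorem}

\section{Existence of a Return Map}
\label{sec:return}

Fix relatively prime integers $1\leq l<k$ with $k\geq3$, and put $r:=k-2\geq1$. Let $s\equiv1\pmod 4$ be an integer, always assumed sufficiently large in terms of $k$, and let $0<\gamma<1$. Constants in $O(\cdot)$ depend only on $k$. Set
\begin{equation}
\label{eq:parameters}
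\begin{aligned}
K&:=1+\frac{(s-1)(s-2)}2+\frac{s-1}4, &\qquad N&:=kK-l,\\
\theta&:=\frac14-\frac{\gamma}{s-1}, & L&:=N-2K-s+1-\theta.
\end{aligned}
\end{equation}
Then $K$ and $N$ are integers, $K=s^2/2+O(s)$, and $L=rK+O(s)$.

Write $u_m(i):=u_{mN+ki}$. Then $u_{m+k}(i)=u_m(i+N)$, and Eq.(\ref{eq:max}) reads
\begin{equation}
\label{eq:rows}
u_m(i)=1+\max\{-L,\,u_m(i-1)\}-u_{m+1}(i-K)^+.
\end{equation}
We call $u_m(\cdot)$ the {\it row} $m$. As $N$ is prime to $k$, the rows $-1,0,\dots,r$ partition the sequence $\{u_n\}$. Put
\[
n_0:=k\lfloor K/2\rfloor,\qquad i_m:=\left\lfloor\frac{n_0-mN}{k}\right\rfloor .
\]
Then $i_m=(\frac12-m)K+O(1)$ for $-2\leq m\leq r$, and $i_{-2}=i_r+N$. The entries of the state $(u_{n_0-k+1},\dots,u_{n_0})$ are the numbers $u_m(i_m)$, $-1\leq m\leq r$, in some order, and the last entry is $u_0(i_0)$. We use coordinates $(t_0,\dots,t_r,w)$ on the state space $\mathbb R^k$, defined by
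\begin{equation}
\label{eq:coordinates}
\begin{aligned}
u_m(i_m)&=i_m+\theta+t_m,\qquad 0\leq m\leq r,\\
u_{-1}(i_{-1})&=1-L-(i_{-1}-K+\theta)+w .
\end{aligned}
\end{equation}
They differ from the usual ones by a permutation and a translation. Let $T$ be the map of Eq.(\ref{eq:max}) in these coordinates, and let $\chi(z):=\min\{1,z^+\}$.

\begin{proposition}
\label{prop:return}
Let $(t_0,\dots,t_r,w)\in[-1,2]^k$ and $\nu\in\{0,1\}$ satisfy $-\frac18\leq t_1-\nu\leq\frac58$, and set
\[
z:=s\,(t_1-\nu)-(t_0-\nu)-\gamma .
\]
Then
\[
T^{N-k\nu}(t_0,\dots,t_r,w)=\bigl(t_1-\nu,\dots,t_r-\nu,\ \chi(z),\ \nu-t_1\bigr).
\]
\end{proposition}

We first describe the pulse that row $0$ will follow.

\begin{lemma}
\label{lemma:pulse}
Under the hypotheses of Proposition \ref{prop:return}, put $I:=K+s-1-\nu$ and
\[
v(i):=i+\theta+t_0-\sum_{j\leq i}(j-K+\theta+t_1)^+ .
\]
Then $v(i)>1$ for $i_0\leq i<I$, $v(I)=1-z$, $v(i)<0$ for $i>I$, and $v(i)<-L$ for $i\geq5K/4$.
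\end{lemma}

\begin{proof}
The number $\tau:=\theta+t_1-\nu$ lies in $(0,1)$. For $i=I$ the nonzero terms of the sum are $\tau,\tau+1,\dots,\tau+s-1$. Hence
\[
1-v(I)=s(t_1-\nu)-(t_0-\nu)+(s-1)\theta+1-K+\frac{(s-1)(s-2)}2=z
\]
by (\ref{eq:parameters}). Since $|z|\leq\frac58s+3<s-2$,
\[
v(I-1)=s-1+\tau-z>1,\qquad v(I+1)=2-s-\tau-z<0 .
\]
Also $v(i_0)=i_0+\theta+t_0>1$ and $v(\lceil5K/4\rceil)=-K^2/32+O(K)<-L$. The sequence $v$ is concave, and the assertions follow.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:return}.}
The terms $u_n$ with $n_0-k<n\leq n_0+N$ are the $u_m(i)$ with $-1\leq m\leq r$ and $i_m\leq i\leq i_{m-1}$. We construct these terms and check that they satisfy Eq.(\ref{eq:rows}). Define
\begin{equation}
\label{eq:ramp}
u_m(i):=i+\theta+t_m,\qquad 1\leq m\leq r .
\end{equation}
Then define row $0$, and after it row $-1$, by Eq.(\ref{eq:rows}) and the initial values (\ref{eq:coordinates}).

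Row $0$ agrees with $v$ up to and including the first index at which $v\leq-L$. By Lemma \ref{lemma:pulse} this index exceeds $I$ and is at most $\lceil5K/4\rceil$. Beyond it $u_1(i-K)>1$, so
\begin{equation}
\label{eq:floor}
u_0(i)=1-L-(i-K+\theta+t_1)<-L .
\end{equation}
In particular $u_0(i)^+=v(i)^+$ throughout, and (\ref{eq:floor}) holds for $i\geq i_{-1}-2$.

Row $-1$ starts below $-L$, and it satisfies
\[
u_{-1}(i)+L=1+\bigl(u_{-1}(i-1)+L\bigr)^+-v(i-K)^+ ,
\]
where $i-K\geq i_0$ for $i>i_{-1}$. By Lemma \ref{lemma:pulse}, we have $u_{-1}(i)<-L$ for $i<I+K$, and
\[
\bigl(u_{-1}(I+K)+L\bigr)^+=\bigl(1-(1-z)^+\bigr)^+=\chi(z).
\]
From then on $v(i-K)^+=0$. Since $I+K+L=N-\nu-\theta$,
\begin{equation}
\label{eq:new}
u_{-1}(i)=i-N+\theta+\nu+\chi(z),\qquad I+K<i\leq i_{-2}.
\end{equation}
Thus row $-1$ is bounded above by $i_r+3$. This number is negative because $r\geq1$.

It remains to check that the rows (\ref{eq:ramp}) satisfy Eq.(\ref{eq:rows}). Their entries are at least $i_r-1>-L$. The rows $2,\dots,r$ are bounded above by $i_1+3<0$, and row $r+1$ is a translate of row $-1$, which is negative. So for $1\leq m\leq r$, Eq.(\ref{eq:rows}) reduces to $u_m(i)=1+u_m(i-1)$, as required.

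After $N-k\nu$ steps, the entry $u_m(i_m)$ of the state is replaced by $u_{m+1}(i_m-\nu)$. The formula now follows from (\ref{eq:ramp}) for $0\leq m<r$, from (\ref{eq:floor}) for $m=-1$, and from (\ref{eq:new}) for $m=r$, since $u_{r+1}(i_r-\nu)=u_{-1}(i_{-2}-\nu)$.
\hfill$\Box$

\section{The Phase Equation with $\gamma=\frac12s^{1-r}$}
\label{sec:phase}

In this section and the next one we take
\[
\gamma:=\tfrac12\,s^{1-r},\qquad \delta:=\gamma/s^2,
\]
and we fix an integer $M\geq2r+3$ so large that
\begin{equation}
\label{eq:M}
(3/s)^{(M-1-2r)/r}\leq\gamma/s .
\end{equation}
We look for sequences of phases that stay close to an integer for a long time, and move on to the next integer at prescribed moments.

Given $\omega\in\{0,1\}^{\mathbb Z}$, call the integers $J_j:=Mj+1-\omega_j$ the {\it jumps}. Consecutive jumps differ by at least $M-1$. Let $\nu_m:=j$ for $J_{j-1}<m\leq J_j$. Then $\nu_{Mj}=j$, and $Mj$ is a jump if and only if $\omega_j=1$. For a sequence $\{t_m\}_{m\in\mathbb Z}$ put
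\[
y_m:=t_m-\nu_m,\qquad z_m:=s\,y_m-(t_{m-1}-\nu_m)-\gamma .
\]
The {\it phase equation} with errors $e=\{e_m\}$ is
\begin{equation}
\label{eq:phase}
t_{m+r}-\nu_m=
\begin{cases}
1+e_m&\text{if $m$ is a jump,}\\
z_m+e_m&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}
\label{prop:phase}
Let $\omega$ have period $P$. For every $e$ of period $MP$ with $|e_m|\leq\delta$, Eq.(\ref{eq:phase}) has a solution, depending continuously on $e$, such that $\{y_m\}$ has period $MP$ and
\begin{itemize}
\item[\rm (i)] $|y_m-\frac12|\leq\frac1{10}$ and $z_m\geq2$, if $m$ is a jump;
\item[\rm (ii)] $|y_m|\leq\frac1{10}$ and $\delta\leq z_m\leq1-\delta$, if $m$ is not a jump.
\end{itemize}
\end{proposition}

The next lemma solves the equation across one jump.

\begin{lemma}
\label{lemma:jump}
Let $J$ be a jump, let $|e_m|\leq\delta$, and let $y_{J+r+1},\dots,y_{J+2r}\in[0,3\gamma/s]$ be given. The equations (\ref{eq:phase}) with $J\leq m\leq J+r$ determine the numbers $c_i:=\nu_J+1-t_{J+i}$, $0\leq i\leq r$, as affine functions of these data. Moreover,
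\[
|c_r|\leq\delta,\qquad c_i=s^{-i}\bigl(\tfrac12+O(1/s)\bigr)\quad\text{for }0\leq i<r .
\]
\end{lemma}

\begin{proof}
The equations in question are
\[
c_r=-e_J,\qquad c_{i-1}=s\,c_i+\gamma+y_{J+r+i}-e_{J+i}\quad(1\leq i\leq r).
\]
They give $c_{r-1}=\gamma(1+O(1/s))$, and then $c_i=\gamma s^{r-1-i}(1+O(1/s))$ by downward induction.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:phase}.}
Call $m$ {\it free} if $J_{j-1}+r<m<J_j$ for some $j$. For such $m$ put
\[
q_m:=\left\lceil\frac{J_j-m}{r}\right\rceil\geq1,\qquad b_m:=\frac{2\gamma}s+\left(\frac3s\right)^{q_m}\leq\frac4s .
\]
Let $\mathcal B$ be the finite-dimensional box of $MP$-periodic families $\{y_m\}$, indexed by the free $m$, with $0\leq y_m\leq b_m$. By (\ref{eq:M}), Lemma \ref{lemma:jump} applies to each point of $\mathcal B$ at each jump. It defines $t_m$ for all $m$ that are not free, in such a way that Eq.(\ref{eq:phase}) holds at those $m$. For free $m$, Eq.(\ref{eq:phase}) says that $y_m=\Phi(y)_m$, where
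\[
s\,\Phi(y)_m:=(t_{m+r}-\nu_m)+(t_{m-1}-\nu_m)+\gamma-e_m .
\]

We claim that $\Phi$ maps $\mathcal B$ into its interior. If $q_m\geq2$, then $m+r$ is free, $\nu_{m+r}=\nu_m$ and $q_{m+r}=q_m-1$. If $q_m=1$, then $t_{m+r}-\nu_m=1-c_i$ for some $i<r$, where $c_i$ belongs to the next jump. This number lies in $[\frac13,1-\frac\gamma2]$. In both cases
\[
0\leq t_{m+r}-\nu_m\leq\frac{2\gamma}s+\left(\frac3s\right)^{q_m-1}.
\]
Also $-\delta\leq t_{m-1}-\nu_m\leq b_m$. Indeed, either $m-1$ is free and $b_{m-1}\leq b_m$, or this number is $-c_r$ for the preceding jump. Therefore
\[
\frac\gamma2\leq\gamma-2\delta\leq s\,\Phi(y)_m
\leq\left(1+\frac4s+\frac1{s^2}\right)\gamma+\left(1+\frac3s\right)\left(\frac3s\right)^{q_m-1}<s\,b_m ,
\]
which proves the claim.

By Brouwer's theorem $\Phi$ has a fixed point in $\mathcal B$. The map $\Phi$ is affine, so its fixed points form an affine subspace. This subspace meets $\mathcal B$ and misses its boundary, so it is a single point. Hence $1$ is not an eigenvalue of the linear part of $\Phi$. That linear part does not depend on $e$, so the fixed point is an affine function of $e$.

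The bounds on $y_m$ in (i) and (ii) follow from $b_m\leq4/s$ and Lemma \ref{lemma:jump}. If $m$ is a jump, then $z_m=s/2+O(1)\geq2$. If $m$ is not a jump, then $z_m+e_m=t_{m+r}-\nu_m$ is either a free $y_{m+r}$, or one of the numbers $1-c_i$ with $i<r$. So it lies in $[\frac{\gamma}{2s},1-\frac\gamma2]$, and consequently $\delta\leq z_m\leq1-\delta$.
\hfill$\Box$

\section{Proof of Theorems \ref{th:dichotomy} and \ref{th:two}}
\label{sec:proof1}

Keep the notation of Section \ref{sec:phase}, and put
\[
\varepsilon:=\frac{\delta}{k(s+1)},\qquad N_m:=N-k(\nu_{m+1}-\nu_m)\in\{N,\,N-k\}.
\]
The first lemma turns solutions to the phase equation into orbits of $T$ with prescribed small errors.

\begin{lemma}
\label{lemma:orbit}
Let $\omega$ have period $P$. For every sequence $g=\{g_m\}$ in $[-\varepsilon,\varepsilon]^k$ of period $MP$, there is a sequence $\{Y_m\}$ in $[-1,2]^k$ of period $MP$, depending continuously on $g$, such that
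\begin{equation}
\label{eq:orbit}
Y_{m+1}=T^{N_m}(Y_m)+g_m .
\end{equation}
The first coordinate of $Y_{Mj}$ is at most $\frac18$ if $\omega_j=0$, and at least $\frac38$ if $\omega_j=1$.
\end{lemma}

\begin{proof}
Write $g_m=(g_{m,0},\dots,g_{m,r+1})$. Define $h_{m,r}:=0$ and
\[
h_{m+1,i}:=h_{m,i+1}+g_{m,i},\qquad i=r-1,\dots,0 ,
\]
so that $|h_{m,i}|\leq r\varepsilon$. Put
\[
e_{m+1}:=
\begin{cases}
g_{m,r}&\text{if $m+1$ is a jump,}\\
g_{m,r}+s\,h_{m,1}-h_{m,0}&\text{otherwise.}
\end{cases}
\]
Both $|e_{m+1}|$ and $|s\,h_{m,1}-h_{m,0}|$ are at most $\delta$. Let $\{t_m\}$ be given by Proposition \ref{prop:phase}, and set
\[
Y_m:=\bigl(t_m-\nu_m+h_{m,0},\ \dots,\ t_{m+r}-\nu_m+h_{m,r},\ w_m\bigr),
\]
where $w_{m+1}:=-y_{m+1}-h_{m,1}+g_{m,r+1}$.

By (i) and (ii), Proposition \ref{prop:return} applies to $Y_m$ with $\nu=\nu_{m+1}-\nu_m$, and the corresponding value of $z$ is $z_{m+1}+s\,h_{m,1}-h_{m,0}$. Thus $\chi(z)=1$ if $m+1$ is a jump, and $\chi(z)=z$ otherwise. In both cases Eq.(\ref{eq:phase}) gives
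\[
\chi(z)+g_{m,r}=t_{m+1+r}-\nu_{m+1}.
\]
This is one coordinate of (\ref{eq:orbit}), and the others hold by the definitions of $h$ and $w$. The first coordinate of $Y_{Mj}$ is $y_{Mj}+h_{Mj,0}$, which gives the last assertion.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:two}.}
Let $L$ be given by (\ref{eq:parameters}). For an equation of order $dk$, put $x_n=R^{u_n}$ and split the state into $d$ vectors in $\mathbb R^k$ according to the residue of $n$ modulo $d$. Use the coordinates (\ref{eq:coordinates}) on each vector. Let $S$ denote the $d$-th iterate of the map of the equation in these coordinates, and let $\mathbf T:=T\times\dots\times T$ with $d$ factors.

For real $u$ and $u'$,
\[
0\leq\log_R(R^u+R^{u'})-\max\{u,u'\}\leq\log_R2 .
\]
So for Eq.(\ref{eq:two}), $S\to\mathbf T$ uniformly as $R\to\infty$. As $\mathbf T$ is Lipschitz, the same holds for each iterate. Fix $R$ so large that
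\begin{equation}
\label{eq:close}
\|S^n-\mathbf T^n\|_\infty<\varepsilon\quad\text{on }[-1,2]^{dk},\qquad n\in\{N,\,N-k\}.
\end{equation}
By compactness, (\ref{eq:close}) remains true for every equation of order $dk$ with sufficiently close nonnegative coefficients. Consider any such equation.

Let $\omega$ have period $P$. Given an $MP$-periodic sequence $g$ in $[-\varepsilon,\varepsilon]^{dk}$, apply Lemma \ref{lemma:orbit} in each of the $d$ factors to obtain $\mathbf Y_m(g)\in[-1,2]^{dk}$. By (\ref{eq:close}), the continuous map
\[
g\ \longmapsto\ \bigl\{S^{N_m}(\mathbf Y_m(g))-\mathbf T^{N_m}(\mathbf Y_m(g))\bigr\}_m
\]
sends the cube of all such $g$ into itself. At a fixed point we have $\mathbf Y_{m+1}=S^{N_m}(\mathbf Y_m)$ for all $m$. Thus the $\mathbf Y_m$ are states of a periodic solution to the equation.

Number the terms of this solution so that $\mathbf Y_m$ is the state at time $d(mN-k\nu_m)$. Then $\mathbf Y_{Mj}$ is the state at time $jp$, where $p:=d(MN-k)$. By (\ref{eq:coordinates}) and Lemma \ref{lemma:orbit},
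\[
x_{jp}\leq R^{\,i_0+\theta+1/8}\ \text{ if }\omega_j=0,\qquad
x_{jp}\geq R^{\,i_0+\theta+3/8}\ \text{ if }\omega_j=1 .
\]
Every term is reached from $[-1,2]^{dk}$ in at most $dN$ steps. So the solution lies in a compact subinterval of $(0,\infty)$ that does not depend on $\omega$.

Finally, an arbitrary $\omega$ is a termwise limit of periodic sequences. A termwise convergent subsequence of the corresponding solutions gives the solution required by Definition \ref{def:chaos}.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th:dichotomy}.}
In case (A), each subsequence $\{x_{dn+i}\}_n$ solves the equation with delays $\{1\}$ or $\{1,2\}$. For $\{1,2\}$ apply Theorem \ref{th:BM}. For $\{1\}$ the equation is a Riccati equation with a positive matrix, and its positive solutions converge by Perron's theorem.

In case (B), $\D$ contains a delay $j<D$ with $j\neq D/2$. Put $d:=\gcd(j,D)$, $l:=j/d$ and $k:=D/d$. Then $k\geq3$, and Theorem \ref{th:two} applies. Every neighborhood of the coefficients of Eq.(\ref{eq:two}) contains a nonempty open set of positive coefficients for the delays $\D$.
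\hfill$\Box$

\section{Proof of Theorem \ref{th:attractor}}
\label{sec:proof2}

We show that an iterate of the map of Eq.(\ref{eq:main}) approximates the quadratic family as closely as desired.

\begin{proposition}
\label{prop:quadratic}
Let $\D\supset\{l,3\}$, where $l\in\{1,2\}$, and let an integer $\rho\geq1$ and $\varepsilon>0$ be given. There are positive coefficients $A$, $\beta_j$, $B_j$, a smooth function $\alpha(\lambda)>0$ on $[1,3]$ with $\alpha'\neq0$, and an integer $p$ with the following property. In suitable coordinates that depend smoothly on $\lambda$, the $p$-th iterate of the map of Eq.(\ref{eq:main}) is a family of embeddings of $[-3,3]^D$ within $\varepsilon$ of (\ref{eq:quadratic}) in the $C^\rho$ norm. The same holds for all nearby values of $A$, $\beta_j$, $B_j$.
\end{proposition}

We use Section \ref{sec:return} with $k=3$, $r=1$, and a new value of $\gamma$. Let $\Delta:=s^3+s^2-2s-1$, and define
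\begin{gather*}
a_1:=\frac{s^2-s-1}{\Delta},\qquad a_3:=a_1+\frac1s,\qquad a_5:=\frac{1-a_1}s,\qquad a_6:=\frac{2-a_1}s,\\
\gamma:=1-a_1-a_6,\qquad a_2:=s\,a_1-\gamma .
\end{gather*}

\begin{lemma}
\label{lemma:cycle}
The maps of Proposition \ref{prop:return} have the following cycle of seven states, of total duration $p:=7N-6$:
\[
\begin{array}{c|ccccccc}
(t_0,t_1)&(a_6,1)&(0,a_1)&(a_1,a_2)&(a_2,a_3)&(a_3,1)&(0,a_5)&(a_5,a_6)\\ \hline
\nu&1&0&0&0&1&0&0\\
z&a_1&a_2&a_3&1&a_5&a_6&1+\frac1s
\end{array}
\]
In each state $w=-t_0$, and all the $a_i$ lie in $(0,\frac18)$.
\end{lemma}

\begin{proof}
We have $s\gamma=s-2-(s-1)a_1$. With this, the equality $sa_2-a_1-\gamma=a_3$ in the third column is equivalent to $\Delta a_1=s^2-s-1$. The other six values of $z$ follow at once from the definitions. The numbers $a_1,a_3,a_5,a_6$ are positive and $O(1/s)$, so $0<\gamma<1$. Then $a_2=(a_1+a_3+\gamma)/s$ is also positive and $O(1/s)$. Hence Proposition \ref{prop:return} applies in each column, and it sends that column to the next one, cyclically.
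\end{proof}

In the fourth column $z$ lies at a corner of $\chi$. For finite $R$ the corner is rounded, and this will produce a critical point. Consider the equation
\begin{equation}
\label{eq:mu}
x_n=\frac{R\,(R^{-L}e^{\mu}+x_{n-3})}{1+x_{n-l}},\qquad\mu\in\mathbb R ,
\end{equation}
and put $\sigma:=(s-1)\mu$ and $x_m(i):=x_{mN+3i}$. For each state of the cycle, let $\{u_n\}$ be the corresponding solution to Eq.(\ref{eq:max}), and introduce coordinates $\eta=(\eta_0,\eta_1,\eta_2)$ by
\[
x_0(i_0)=R^{u_0(i_0)}e^{\mu+\eta_0},\quad
x_1(i_1)=R^{u_1(i_1)}e^{\mu+\eta_1},\quad
x_{-1}(i_{-1})=R^{u_{-1}(i_{-1})}e^{\eta_2}.
\]

\begin{lemma}
\label{lemma:smooth}
Fix $s$ and a state of the cycle. Write the $(N-3\nu)$-th iterate of the map of Eq.(\ref{eq:mu}) using the coordinates $\eta$ of this state in the domain, and those of the next state in the range. As $R\to\infty$ it converges with all derivatives, locally uniformly in $(\eta,\mu)$, to
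\[
(\eta_0,\eta_1,\eta_2)\mapsto\bigl(\eta_1,\ H(s\eta_1-\eta_0+\sigma),\ -\eta_1\bigr),
\]
where
\[
H(\zeta)=
\begin{cases}
\zeta&\text{if }0<z<1,\\
-\log(1+e^{-\zeta})&\text{if }z=1,\\
0&\text{if }z>1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Each $x_n$ is a quotient of two finite sums of terms $c\,R^{a}e^{\ell(\eta,\mu)}$, with $c>0$, $a\in\mathbb R$ and $\ell$ linear. There is no cancellation, so the leading exponents of $R$ obey Eq.(\ref{eq:max}). Dividing each sum by its leading power of $R$ shows that $R^{-u_n}x_n$ converges to a positive function, locally uniformly with all derivatives. It remains to identify the limits. We follow the proof of Proposition \ref{prop:return}, and write $\sim$ when a ratio tends to $1$.

In row $1$ we have $u_1>-L$ and $u_2<0$, so $x_1(i)\sim R^{u_1(i)}e^{\mu+\eta_1}$. In row $0$, for $i\leq I$, the term $R^{-L}e^\mu$ is negligible. Exactly $s$ of the exponents $u_1(i-K)$ with $i\leq I$ are positive, and the others are negative. Hence
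\[
x_0(I)\sim R^{1-z}e^{\mu+\eta_0-s(\mu+\eta_1)}=R^{1-z}e^{-\zeta},\qquad\zeta:=s\eta_1-\eta_0+\sigma .
\]
Since $u_{-1}(I+K-1)<-L$, we have $x_{-1}(I+K)\sim R^{1-L}e^\mu/(1+x_0(I))$. Since $x_0(i)\to0$ for $i>I$, it follows that
\[
x_{-1}(i)\sim R^{\,i-I-K-L}\,e^\mu\left(1+\frac{R}{1+x_0(I)}\right),\qquad i>I+K .
\]
In each of the three cases, the last factor is asymptotic to $R^{\chi(z)}e^{H(\zeta)}$. Finally, (\ref{eq:floor}) gives $x_0(i)\sim R^{1-L}e^\mu/x_1(i-K)\sim R^{u_0(i)}e^{-\eta_1}$ for $i=i_{-1}-\nu$.
\end{proof}

Let $G_\sigma$ be the composition of the seven limit maps, starting from the first column.

\begin{lemma}
\label{lemma:line}
The image of $G_\sigma$ lies in the line $\{(X,0,-X):X\in\mathbb R\}$. In the coordinate
\begin{equation}
\label{eq:zeta}
\zeta=(s^3-2s)(\sigma-X)+(s^2+s)\sigma ,
\end{equation}
the restriction of $G_\sigma$ to this line is $\zeta\mapsto\psi(\zeta)-s\Delta\sigma$, where
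\[
\psi(\zeta):=E\left(\zeta+(s^2-2)\log(1+e^{-\zeta})\right),\qquad E:=s^3-s .
\]
\end{lemma}

\begin{proof}
The first statement holds because $z>1$ in the last column. Start from $(X,0,-X)$, and let $X_i$ be the middle coordinate after $i$ steps. Then
\[
X_1=\sigma-X,\qquad X_2=sX_1+\sigma,\qquad X_3=(s^2-1)X_1+(s+1)\sigma .
\]
The argument of $H$ in the fourth step is $sX_3-X_2+\sigma$, which is the number $\zeta$ in (\ref{eq:zeta}). So
\[
X_4=-\log(1+e^{-\zeta}),\qquad X_5=sX_4-X_3+\sigma,\qquad X_6=sX_5-X_4+\sigma .
\]
The image point is $(X_6,0,-X_6)$, and
\[
\sigma-X_6=-(s^2-1)X_4+EX_1+s^2\sigma .
\]
Substitute this in (\ref{eq:zeta}), and use $(s^3-2s)X_1=\zeta-(s^2+s)\sigma$. The new value of $\zeta$ is
\[
\psi(\zeta)+\bigl(s^2(s^3-2s)-(E-1)(s^2+s)\bigr)\sigma=\psi(\zeta)-s\Delta\sigma .
\]
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:quadratic}.}
The function $\psi$ has the critical point $\zeta_*=\log(s^2-3)$. Write
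\[
\psi(\zeta_*+y)=\psi(\zeta_*)+E\,\varphi_s(y).
\]
Then $\varphi_s(0)=\varphi_s'(0)=0$, and $\varphi_s(y)\to y+e^{-y}-1$ as $s\to\infty$, with all derivatives on $[-1,1]$. For $1\leq\lambda\leq3$, define $\sigma=\sigma(\lambda)$ and a coordinate $\xi$ by
\[
\psi(\zeta_*)-s\Delta\sigma=\zeta_*-\frac{2\lambda}E,\qquad \zeta=\zeta_*-\frac{2\lambda}E\,\xi .
\]
The map of Lemma \ref{lemma:line} becomes
\[
\xi\mapsto1-\frac{E^2}{2\lambda}\,\varphi_s\!\left(-\frac{2\lambda\xi}E\right).
\]
As $s\to\infty$, this tends to $1-\lambda\xi^2$ with all derivatives in $(\lambda,\xi)\in[1,3]\times[-3,3]$. We now make five successive choices, each of which contributes less than $\varepsilon/5$ to the error in the $C^\rho$ norm.

\begin{itemize}
\item[a.] Fix $s$ so large that the last map is close to $1-\lambda\xi^2$, and that $p\geq D$.

\item[b.] Extend $\xi$ to $\mathbb R^3$ by taking $X=\eta_0$ in (\ref{eq:zeta}), and complete it with the coordinates $Z=(\eta_1,\eta_0+\eta_2)/\kappa$. The $Z$-component of $G_{\sigma(\lambda)}$ is zero, and its $\xi$-component is a fixed smooth function of $(\lambda,\xi,\kappa Z)$. Fix $\kappa>0$ so small that $G_{\sigma(\lambda)}$ is close to (\ref{eq:quadratic}).

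\item[c.] By Lemma \ref{lemma:smooth}, fix $R$ so large that the $p$-th iterate of the map of Eq.(\ref{eq:mu}) is close to $G_{\sigma(\lambda)}$. The constant term of the numerator is $\alpha(\lambda)=R^{1-L}e^{\sigma(\lambda)/(s-1)}$, so $\alpha'\neq0$. The other coefficients do not depend on $\lambda$.

\item[d.] If $D>3$, regard Eq.(\ref{eq:mu}) as an equation of order $D$. For each of the $D-3$ oldest entries $x$ of the state, append the coordinate $\kappa'\log x$ to $Z$. The $p$-th iterate does not depend on these coordinates. Its new components are $\kappa'$ times fixed smooth functions of $\lambda$ and the first three coordinates. Fix $\kappa'>0$ small.

\item[e.] For small $c>0$, replace the coefficient $B_D=0$ by $c^2$, and every other zero coefficient with delay in $\D$ by $c$. All coefficients are now positive, and the $p$-th iterate changes as little as desired on the compact set under consideration.
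\end{itemize}

It remains to check that the iterate is an embedding. For small $c$, the set $[-3,3]^D$ and its first $p$ images lie, in the original variables, in the interior of a fixed compact cube $Q\subset(0,\infty)^D$. On $Q$ the right-hand side $f$ of Eq.(\ref{eq:main}) is bounded independently of $c$ and $\lambda$. The derivative $\partial f/\partial x_{n-D}$ has the sign of $\beta_D-B_Df\geq c-c^2f$, which is positive for small $c$. So the map of the equation is injective on $Q$ and has nonzero Jacobian there, and its $p$-th iterate is an embedding of $[-3,3]^D$.

All the estimates are strict inequalities on compact sets. They therefore persist under small changes of $A$, $\beta_j$, $B_j$.
\hfill$\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th:attractor}.}
Apply Proposition \ref{prop:quadratic} with the $\rho$ and $\varepsilon$ of Theorem \ref{th:V}. For each choice of $A$, $\beta_j$, $B_j$ in the resulting open set, Eq.(\ref{eq:main}) with $\alpha=\alpha(\lambda)$ has a strange attractor for a set of $\lambda$ of positive measure. Since $\alpha'\neq0$, the corresponding set of $\alpha$ has positive measure.
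\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ACK} Z. AlSharawi, J. S. C\'anovas and S. Kallel, Attractors in $k$-dimensional discrete systems of mixed monotonicity, arXiv:2402.14127.

\bibitem{AA} S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, {\it Physica D} 43 (1990), 199--219.

\bibitem{BM} S. Basu and O. Merino, Global behavior of solutions to two classes of second order rational difference equations, {\it Adv. Difference Equ.} (2009), Article ID 128602; arXiv:0812.3385.

\bibitem{BC} M. Benedicks and L. Carleson, The dynamics of the H\'enon map, {\it Ann. of Math.} 133 (1991), 73--169.

\bibitem{CL} E. Camouzis and G. Ladas, {\it Dynamics of Third-Order Rational Difference Equations with Open Problems and Conjectures}, Chapman \& Hall/CRC, 2008.

\bibitem{H} Sk. S. Hassan, Complex dynamics of $z_{n+1}=\frac{\alpha+\beta z_n+\gamma z_{n-1}}{A+Bz_n+Cz_{n-1}}$, arXiv:1509.00850.

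\bibitem{KL} M. R. S. Kulenovi\'c and G. Ladas, {\it Dynamics of Second Order Rational Difference Equations with Open Problems and Conjectures}, Chapman \& Hall/CRC, 2002.

\bibitem{LS} N. Lazaryan and H. Sedaghat, On periodic and chaotic orbits in a rational planar system, arXiv:1405.3124.

\bibitem{MS} J. Mallet-Paret and G. R. Sell, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay, {\it J. Differential Equations} 125 (1996), 441--489.

\bibitem{M} O. Merino, Global attractivity of the equilibrium of a difference equation: an elementary proof assisted by computer algebra system, {\it J. Difference Equ. Appl.} 17 (2011), 33--41; arXiv:0812.3398.

\bibitem{MV} L. Mora and M. Viana, Abundance of strange attractors, {\it Acta Math.} 171 (1993), 1--71.

\bibitem{P} F. J. Palladino, Three trichotomy theorems, arXiv:1304.3528.

\bibitem{SZ} G. Spahn and D. Zeilberger, Experimenting with discrete dynamical systems, arXiv:2306.11929.

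\bibitem{TTMS} T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, From soliton equations to integrable cellular automata through a limiting procedure, {\it Phys. Rev. Lett.} 76 (1996), 3247--3250.

\bibitem{V} M. Viana, Strange attractors in higher dimensions, {\it Bol. Soc. Brasil. Mat.} 24 (1993), 13--62.

\end{thebibliography}

\end{document}
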